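\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\bino}{bin}
\newcommand{\ve}{\varepsilon}

\title{$W_{1,+}$-geodesics on graphs by exchanging tails of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hillion proved that any two finitely supported probability distributions on a connected, locally finite graph are joined by a $W_1$-geodesic solving a discrete Benamou-Brenier equation. We give a short proof of this theorem. We minimize an entropy over optimal measures on paths, and observe that the first-order condition for exchanging the tails of two paths is, term by term, the Benamou-Brenier equation. We also recover, by means of an integrating factor, the description of all such curves as mixtures of binomial distributions.
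\end{abstract}

\section{Introduction}

Let $G$ be a connected, locally finite graph with graph distance $d$. The Wasserstein distance between two finitely supported probability distributions $f_0,f_1$ on $G$ is
\begin{equation}\label{eq:W1}
W_1(f_0,f_1) := \min_{\pi} \sum_{x,y \in G} d(x,y)\pi(x,y),
\end{equation}
where $\pi$ ranges over the couplings of $f_0$ and $f_1$. A curve $(f_t)_{t \in [0,1]}$ of probability distributions is a $W_1$-geodesic if $W_1(f_s,f_t)=|t-s|W_1(f_0,f_1)$ for all $s,t$. There are usually many such curves. In order to study the convexity of entropy on graphs, one would like to single out those which behave like the $W_2$-geodesics of the continuous theory.

\medskip

On the real line, write $f$ for the density, $g$ for the flux of $f$ and $h$ for the flux of $g$. The optimality condition of Benamou and Brenier~\cite{BB} then reads $fh=g^2$. Hillion~\cite{Hillion} transferred this equation to graphs and called the $W_1$-geodesics which solve it $W_{1,+}$-geodesics. His main theorem states that they exist between any $f_0$ and $f_1$. He also showed that each of them is a mixture of binomial distributions, governed by a coupling which solves a minimization problem. The entropy along these curves is studied in~\cite{HillionEntropy}.

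\medskip

The existence proof of~\cite{Hillion} has several stages. Cyclic monotonicity is used to analyse an orientation of $G$. A divergence-free weight on the edges is extended to ordered families of vertices. A coupling of product form is then obtained from Lagrange multipliers, and turned into two families of polynomials solving adjoint differential equations. A related construction is due to L\'eonard~\cite{Leonard}, who obtains Markov interpolations from a sequence of Schr\"odinger problems by $\Gamma$-convergence; see also Samson~\cite{Samson}. The recent work of Morris and Johnson~\cite{MJ} gives a Benamou-Brenier formula for $W_1$ and describes all $W_1$-geodesics, which is a different question from solving $fh=g^2$.

\medskip

Our existence proof needs none of these steps. It works with measures $\mu$ on paths instead of couplings. If two paths meet, exchanging their tails changes neither the marginals nor the transport cost. Hence the optimal $\mu$ which minimizes $\sum_\gamma \mu(\gamma)\log(|\gamma|!\,\mu(\gamma))$, where $|\gamma|$ is the length of $\gamma$, is critical for this exchange. This gives a quadratic identity for $\mu$, and the Benamou-Brenier equation is a sum of copies of that identity.

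\medskip

Several ingredients are borrowed. The selection of an optimal transport by entropy appears in both~\cite{Leonard} and~\cite{Hillion}, and the latter also uses the infinite slope of $s\log s$ at $0$. That binomial mixtures along optimal couplings are $W_1$-geodesics is shown in~\cite{GRST}. The exchange of tails is a classical move, known as crossing path swapping in the algebraic statistics of Markov chains~\cite{TH}. Our contribution is the direct passage from this move to the Benamou-Brenier equation, and a shorter derivation of the structure theorem. No result from these papers is used in the proofs.

\begin{itemize}
\item Section~\ref{sec:Definition} recalls the definition of $W_{1,+}$-geodesics and derives the Benamou-Brenier equation from the exchange identity.
\item Section~\ref{sec:Existence} proves the main result, Theorem~\ref{thm:existence}. The whole proof consists of Proposition~\ref{prop:BB}, Lemma~\ref{lem:critical} and two applications of that lemma.
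\item Section~\ref{sec:Structure}, which is not needed for existence, proves the characterization of $W_{1,+}$-geodesics as binomial mixtures (Theorem~\ref{thm:structure}). One integration replaces the study of extremal geodesics and sub-Markov kernels made in~\cite{Hillion}.
\end{itemize}

\section{The Benamou-Brenier equation on a graph}\label{sec:Definition}

We fix $f_0$ and $f_1$, with finite supports $S_0$ and $S_1$. The set of minimizers in~\eqref{eq:W1} is denoted by $\Pi_1$.

\medskip

A path is a sequence $\gamma=(\gamma_0,\ldots,\gamma_n)$ of successively adjacent vertices. Its length is $|\gamma|:=n \geq 0$, its endpoints are $e_0(\gamma):=\gamma_0$ and $e_1(\gamma):=\gamma_n$, and its steps are the pairs $(\gamma_i,\gamma_{i+1})$. It is a geodesic if $n=d(\gamma_0,\gamma_n)$. When $e_1(\alpha)=e_0(\beta)$, we write $\alpha\beta$ for the concatenation, which has length $|\alpha|+|\beta|$. Finally, $\bino_{\gamma,t}$ is the law of $\gamma_K$, where $K$ is binomial with parameters $|\gamma|$ and $t$.

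\subsection{$W_{1,+}$-geodesics}

The next two definitions are those of~\cite{Hillion}.

\begin{defi}
We write $x \to y$ if $(x,y)$ is a step of a geodesic $\gamma$ such that $\pi(e_0(\gamma),e_1(\gamma))>0$ for some $\pi \in \Pi_1$. We let $E(G)$ be the set of oriented edges $x \to y$, and $T(G)$ the set of triples $x \to y \to z$. Functions $g$ on $E(G)$ and $h$ on $T(G)$ have divergences
\[
\nabla g(x) := \sum_{v:\,x \to v} g(xv) - \sum_{u:\,u \to x} g(ux), \qquad
\nabla h(xy) := \sum_{v:\,y \to v} h(xyv) - \sum_{u:\,u \to x} h(uxy).
\]
A path is oriented if all its steps are in $E(G)$. We write $x \leq y$ if some oriented path, possibly of length $0$, goes from $x$ to $y$.
\end{defi}

\begin{defi}\label{def:geodesic}
A $W_1$-geodesic $(f_t)$ from $f_0$ to $f_1$ is a $W_{1,+}$-geodesic if there are functions $g_t$ on $E(G)$ and $h_t$ on $T(G)$ such that, for $0<t<1$, we have $g_t>0$,
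\begin{equation}\label{eq:transport}
\partial_t f_t = -\nabla g_t, \qquad \partial_t g_t = -\nabla h_t,
\end{equation}
and the Benamou-Brenier equation holds:
\begin{equation}\label{eq:BB}
\forall (xyz) \in T(G), \qquad f_t(y)\,h_t(xyz) = g_t(xy)\,g_t(yz).
\end{equation}
\end{defi}

\begin{remark}
The range of $t$ is left implicit in~\cite{Hillion}. Positivity cannot be required at the endpoints: for $f_0=\delta_0$ and $f_1=\delta_2$ on $\mathbb{Z}$, equation~\eqref{eq:BB} at $t=0$ gives $g_0(01)g_0(12)=0$. The solutions built below are polynomial in $t$ and satisfy~\eqref{eq:transport} and~\eqref{eq:BB} on all of $[0,1]$.
\end{remark}

\subsection{Plans and the exchange identity}

\begin{defi}
A plan is a finitely supported probability distribution $\mu$ on the set of paths, whose images under $e_0$ and $e_1$ are $f_0$ and $f_1$. It charges $\gamma$ if $\mu(\gamma)>0$. Its cost is $\sum_\gamma \mu(\gamma)|\gamma|$, and it is optimal if this cost is minimal.
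\end{defi}

The endpoints of a plan form a coupling whose cost is at most that of the plan. Conversely, choosing any geodesic for each pair of vertices turns a coupling into a plan of equal cost. So the minimal cost is $W_1(f_0,f_1)$, and a plan is optimal exactly when it charges only geodesics and its endpoint coupling lies in $\Pi_1$. This has two consequences.
\begin{itemize}
\item As there are finitely many geodesics from $S_0$ to $S_1$, the optimal plans form a non-empty compact convex set in a finite-dimensional space.
\item We have $x \to y$ if and only if $(x,y)$ is a step of a path charged by some optimal plan.
\end{itemize}

\begin{defi}
A plan $\mu$ satisfies the exchange identity if the function $\nu(\gamma):=|\gamma|!\,\mu(\gamma)$ obeys
\begin{equation}\label{eq:exchange}
\nu(\alpha\beta)\,\nu(\alpha'\beta') = \nu(\alpha\beta')\,\nu(\alpha'\beta)
\end{equation}
whenever $\alpha,\alpha'$ end and $\beta,\beta'$ start at one and the same vertex.
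\end{defi}

\begin{prop}\label{prop:BB}
Let $\mu$ be an optimal plan satisfying the exchange identity. Suppose that each oriented edge is a step of a path charged by $\mu$. Then
\begin{equation}\label{eq:mixture}
f_t := \sum_\gamma \mu(\gamma) \bino_{\gamma,t}
\end{equation}
is a $W_{1,+}$-geodesic from $f_0$ to $f_1$.
\end{prop}

\begin{proof}
Draw $\gamma$ according to $\mu$, and give its steps independent uniform clocks in $(0,1)$. Let $K_t$ be the number of clocks which have rung by time $t$. Then $\gamma_{K_t}$ has law $f_t$, so the curve has the right endpoints, and for $s \leq t$,
\[
W_1(f_s,f_t) \leq \mathbb{E}[K_t-K_s] = (t-s)\,\mathbb{E}|\gamma| = (t-s)W_1(f_0,f_1).
\]
The triangle inequality along $0 \leq s \leq t \leq 1$ forces equality. Thus $(f_t)$ is a $W_1$-geodesic.

\medskip

Put $p_t(\alpha):=t^{|\alpha|}/|\alpha|!$ and $q_t(\beta):=(1-t)^{|\beta|}/|\beta|!$. For a path $\sigma$, define
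\[
F_t(\sigma) := \sum_{\alpha,\beta} \nu(\alpha\sigma\beta)\,p_t(\alpha)\,q_t(\beta),
\]
where $\alpha$ ends at $e_0(\sigma)$ and $\beta$ starts at $e_1(\sigma)$. Only finitely many terms are non-zero, and they involve only oriented paths. For a path reduced to a vertex $x$, the binomial formula gives $F_t(x)=f_t(x)$. We set
\[
g_t(xy):=F_t(x,y), \qquad h_t(xyz):=F_t(x,y,z).
\]
By the assumption on the edges, $g_t>0$ on $E(G)$ for $0<t<1$.

\medskip

Differentiating $p_t(\alpha)$ removes the last step of $\alpha$, which we attach to $\sigma$ instead. Differentiating $q_t(\beta)$ does the same with the first step of $\beta$, and changes the sign. Hence
\[
\partial_t F_t(\sigma) = \sum_{u:\,u \to e_0(\sigma)} F_t(u,\sigma) - \sum_{v:\,e_1(\sigma) \to v} F_t(\sigma,v).
\]
For $|\sigma|=0$ and $|\sigma|=1$, these are the two equations~\eqref{eq:transport}.

\medskip

Finally, let $x \to y \to z$. With $\alpha$ ending at $x$, $\beta$ starting at $z$, $\alpha'$ ending at $y$ and $\beta'$ starting at $y$, we have
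\begin{align*}
h_t(xyz)\,f_t(y) &= \sum \nu\big(\alpha(x,y)(y,z)\beta\big)\,\nu\big(\alpha'\beta'\big)\; p_t(\alpha)p_t(\alpha')q_t(\beta)q_t(\beta'),\\
g_t(xy)\,g_t(yz) &= \sum \nu\big(\alpha(x,y)\beta'\big)\,\nu\big(\alpha'(y,z)\beta\big)\; p_t(\alpha)p_t(\alpha')q_t(\beta)q_t(\beta').
\end{align*}
The two sums agree term by term, by~\eqref{eq:exchange} at the vertex $y$. This is~\eqref{eq:BB}.
\end{proof}

\section{Existence by entropy minimization}\label{sec:Existence}

Given a positive function $w$ on the oriented paths, we set
\[
H_w(\mu) := \sum_\gamma \mu(\gamma)\log\frac{\mu(\gamma)}{w(\gamma)}, \qquad 0\log 0:=0.
\]
This function is continuous on the compact set of optimal plans, so it attains its minimum there.

\begin{lem}\label{lem:critical}
Let $\mu$ minimize $H_w$ among optimal plans. Let $\eta$ be a function on paths such that $\mu+\ve\eta$ is an optimal plan for all small $\ve>0$. Then $\eta$ vanishes outside the support of $\mu$, and
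\[
\sum_\gamma \eta(\gamma)\log\frac{\mu(\gamma)}{w(\gamma)}=0.
\]
\end{lem}

\begin{proof}
Outside the support of $\mu$ we have $\eta \geq 0$. Let $c$ be the sum of these values of $\eta$. As $\ve \downarrow 0$,
\[
0 \leq H_w(\mu+\ve\eta)-H_w(\mu) = c\,\ve\log\ve+O(\ve),
\]
so $c=0$, which is the first claim. It follows that $\mu+\ve\eta$ is also non-negative for small $\ve<0$. It is then an optimal plan, because the marginals and the cost are linear. The derivative of $H_w(\mu+\ve\eta)$ at $\ve=0$ therefore vanishes. Since $\sum_\gamma\eta(\gamma)=0$, this is the second claim.
\end{proof}

\begin{thm}\label{thm:existence}
Any two finitely supported probability distributions $f_0,f_1$ on $G$ are joined by a $W_{1,+}$-geodesic.
\end{thm}

\begin{proof}
Let $\mu$ minimize $H_w$ among optimal plans, for $w(\gamma):=1/|\gamma|!$. Thus $\mu/w=\nu$. We check the two assumptions of Proposition~\ref{prop:BB}.

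\medskip

If $\mu'$ is any optimal plan, Lemma~\ref{lem:critical} applies to $\eta=\mu'-\mu$. So $\mu$ charges every path charged by $\mu'$. In particular, each oriented edge is a step of a path charged by $\mu$.

\medskip

To prove~\eqref{eq:exchange}, we may suppose that one of its sides is non-zero, and by symmetry that $\mu$ charges $\alpha\beta$ and $\alpha'\beta'$. Take
\[
\eta := \delta_{\alpha\beta'}+\delta_{\alpha'\beta}-\delta_{\alpha\beta}-\delta_{\alpha'\beta'}.
\]
The two paths added have the same starting points, the same final points and the same total length as the two paths removed. Hence $\mu+\ve\eta$ is an optimal plan for small $\ve>0$. By Lemma~\ref{lem:critical}, $\mu$ charges $\alpha\beta'$ and $\alpha'\beta$ too, and
\[
\log\nu(\alpha\beta')+\log\nu(\alpha'\beta)-\log\nu(\alpha\beta)-\log\nu(\alpha'\beta')=0. \qedhere
\]
\end{proof}

\begin{remark}
On $\mathbb{Z}$, take $f_0=\frac12(\delta_0+\delta_1)$ and $f_1=\frac12(\delta_1+\delta_2)$. An optimal plan gives a mass $s$ to each of $(0,1)$ and $(1,2)$, and a mass $\frac12-s$ to each of $(1)$ and $(0,1,2)$. The exchange identity at the vertex $1$ reads $s^2=2(\frac12-s)^2$, and selects $s=1-1/\sqrt2$.
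\end{remark}

\section{The binomial structure of $W_{1,+}$-geodesics}\label{sec:Structure}

We now describe all the $W_{1,+}$-geodesics from $f_0$ to $f_1$. Let $\mu^*$ be the plan found in the proof of Theorem~\ref{thm:existence}, and let $\Gamma^*$ be the set of oriented paths from $S_0$ to $S_1$.

\subsection{Oriented paths}

\begin{lem}\label{lem:oriented}
The support of $\mu^*$ is $\Gamma^*$. Every oriented path is a geodesic, and every plan which charges only oriented paths is optimal.
\end{lem}

\begin{proof}
In this proof, ``charged'' refers to $\mu^*$. Charged paths belong to $\Gamma^*$. By~\eqref{eq:exchange}, if two charged paths meet, then the beginning of one followed by the end of the other is charged.

Let $\gamma=(\gamma_0,\ldots,\gamma_n) \in \Gamma^*$. Some charged path starts at $\gamma_0$. Suppose that a charged path begins with $(\gamma_0,\ldots,\gamma_k)$, where $k<n$. Exchanging tails at $\gamma_k$ with a charged path having the step $(\gamma_k,\gamma_{k+1})$, we get one which begins with $(\gamma_0,\ldots,\gamma_{k+1})$. When $k=n$, a last exchange with a charged path ending at $\gamma_n$ shows that $\gamma$ itself is charged.

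The first and last steps of an oriented path of positive length lie on charged paths. It therefore extends to an element of $\Gamma^*$, which is charged and hence is a geodesic. A subpath of a geodesic is a geodesic.

If a plan $\mu$ charges only oriented paths, its support lies in $\Gamma^*$. So $\mu^*+\ve(\mu^*-\mu)$ is a plan for small $\ve>0$. Its cost is at least that of $\mu^*$, which means that the cost of $\mu$ is at most that of $\mu^*$.
\end{proof}

Since $E(G)$ is finite, it follows that there are finitely many oriented paths of positive length.

\subsection{An integrating factor}

For a function $A$ on $E(G)$ and an oriented path $\gamma$, we write $A(\gamma)$ for the product of $A$ over the steps of $\gamma$, the empty product being $1$. The next proof is a discrete Cole-Hopf transformation.

\begin{prop}\label{prop:factor}
Every $W_{1,+}$-geodesic has the form~\eqref{eq:mixture}, where $\mu$ vanishes on non-oriented paths and is given on oriented paths by
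\[
|\gamma|!\,\mu(\gamma)=a(e_0(\gamma))\,A(\gamma)\,b(e_1(\gamma)),
\]
for some $A:E(G) \to (0,\infty)$ and $a,b:G \to [0,\infty)$.
\end{prop}

\begin{proof}
Each $t \mapsto f_t(x)$ is continuous on $[0,1]$, since $|f_s(x)-f_t(x)| \leq W_1(f_s,f_t)$. Let $V$ be the finite set made of $S_0$, $S_1$ and the endpoints of the oriented edges. Outside $V$, the function $f_t$ is constant in $t$, hence zero.

For $x \in V$ and $0<t<1$ we have $f_t(x)>0$. Indeed, if $x$ has both incoming and outgoing edges, this follows from~\eqref{eq:BB}. If it has edges of one kind only, $f_t(x)$ is non-negative and strictly monotone in $t$. If it has none, $f_t(x)$ is constant and $x \in S_0 \cup S_1$.

\medskip

On $V \times (0,1)$ we may thus define the continuous rates
\[
r^-_t(x):=\sum_{u:\,u \to x}\frac{g_t(ux)}{f_t(x)}, \qquad r^+_t(x):=\sum_{v:\,x \to v}\frac{g_t(xv)}{f_t(x)}.
\]
Eliminating $h_t$ from~\eqref{eq:transport} by means of~\eqref{eq:BB} gives
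\[
\partial_t\log f_t(x)=r_t^-(x)-r_t^+(x), \qquad \partial_t\log g_t(xy)=r_t^-(x)-r_t^+(y).
\]
Put $Q_t:=\exp\big(-\int_{1/2}^t r_s^+\,ds\big)$ and $P_t:=f_t/Q_t$. Then $\partial_t\log Q_t=-r_t^+$ and $\partial_t\log P_t=r_t^-$, so that
\[
A(xy):=\frac{g_t(xy)}{P_t(x)Q_t(y)}
\]
does not depend on $t$. Substituting $f_t=P_tQ_t$ and $g_t(xy)=P_t(x)A(xy)Q_t(y)$ in the rates, we obtain
\[
\partial_tP_t(x)=\sum_{u:\,u \to x}P_t(u)A(ux), \qquad \partial_tQ_t(x)=-\sum_{v:\,x \to v}A(xv)Q_t(v).
\]

View $A$ as a $V \times V$ matrix which vanishes off $E(G)$. Then $P_t=a\,e^{tA}$ and $Q_t=e^{(1-t)A}b$, for a row vector $a$ and a column vector $b$. These are non-negative, being limits of $P_t$ and $Q_t$, and we extend them by zero outside $V$. Expanding the exponentials,
\[
f_t(z)=P_t(z)Q_t(z)=\sum_{\alpha,\beta}a(e_0(\alpha))\,A(\alpha\beta)\,b(e_1(\beta))\;p_t(\alpha)\,q_t(\beta),
\]
where $\alpha$ and $\beta$ are oriented paths ending and starting at $z$. This is~\eqref{eq:mixture}, and it extends to $t=0$ and $t=1$ by continuity.
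\end{proof}

\subsection{The characterization}

It remains to express the result in the normalization of~\cite{Hillion}.

\begin{defi}
A weight is a function $m:E(G) \to (0,\infty)$ such that $\nabla m(x)=0$ at each vertex $x$ having both incoming and outgoing edges. We let $m(x)$ be the sum of $m$ over the outgoing edges of $x$, or over its incoming edges, whichever exist, and $m(x):=1$ if there are none. For an oriented path $\gamma$ we set
\[
m(\gamma):=m(\gamma_0)\prod_{0 \leq i<|\gamma|}\frac{m(\gamma_i\gamma_{i+1})}{m(\gamma_i)},
\]
and $m(\gamma):=0$ for the other paths. For $x \leq z \leq y$, let $m(x,y)$ be the sum of $m(\gamma)$ over the paths from $x$ to $y$, and let $m(x,z,y)$ be the same sum restricted to the paths through $z$. Finally,
\[
\bino_{(x,y),t}(z):=\frac{m(x,z,y)}{m(x,y)}\binom{d(x,y)}{d(x,z)}t^{d(x,z)}(1-t)^{d(z,y)}
\]
if $x \leq z \leq y$, and $\bino_{(x,y),t}(z):=0$ otherwise.
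\end{defi}

\begin{thm}\label{thm:structure}
A curve $(f_t)_{t \in [0,1]}$ from $f_0$ to $f_1$ is a $W_{1,+}$-geodesic if and only if there are a weight $m$ and functions $a,b:G \to [0,\infty)$ such that
\begin{equation}\label{eq:structure}
f_t=\sum_{x \leq y}\pi(x,y)\bino_{(x,y),t}, \qquad \pi(x,y):=c(x,y)a(x)b(y), \qquad c(x,y):=\frac{m(x,y)}{d(x,y)!}.
\end{equation}
In that case $\pi$, extended by zero to the other pairs, is the unique minimizer over $\Pi_1$ of
\[
J(\tilde\pi):=\sum_{x \leq y}\Big(\tilde\pi(x,y)\log\frac{\tilde\pi(x,y)}{c(x,y)}-\tilde\pi(x,y)\Big).
\]
Moreover, each weight $m$ gives in this way exactly one $W_{1,+}$-geodesic from $f_0$ to $f_1$.
\end{thm}

\begin{proof}
Oriented paths are geodesics, so $m(x,y)\bino_{(x,y),t}$ is the sum of $m(\gamma)\bino_{\gamma,t}$ over the paths from $x$ to $y$. Formula~\eqref{eq:structure} is therefore the same as~\eqref{eq:mixture} with
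\begin{equation}\label{eq:product}
|\gamma|!\,\mu(\gamma)=a(e_0(\gamma))\,m(\gamma)\,b(e_1(\gamma)).
\end{equation}

\textit{Necessity.} Take $A,a,b$ from Proposition~\ref{prop:factor}. Let $\lambda(x)>0$ be the sum of $A(\gamma)$ over the oriented paths to $x$ from a vertex without incoming edges. Let $\rho(x)>0$ be the same sum over the oriented paths from $x$ to a vertex without outgoing edges. Put $m(xy):=\lambda(x)A(xy)\rho(y)$. The outgoing and incoming sums of $m$ at $x$ equal $\lambda(x)\rho(x)$ whenever they are non-empty. So $m$ is a weight, $m(x)=\lambda(x)\rho(x)$, and by telescoping $m(\gamma)=\lambda(e_0(\gamma))A(\gamma)\rho(e_1(\gamma))$ on oriented paths. Replacing $a$ by $a/\lambda$ and $b$ by $b/\rho$ gives~\eqref{eq:product}.

\medskip

\textit{Sufficiency.} Let $\mu$ be given by~\eqref{eq:product}. At $t=0$ and $t=1$, formula~\eqref{eq:mixture} says that $\mu$ is a plan. It is optimal by Lemma~\ref{lem:oriented}. Its marginals force $a>0$ on $S_0$ and $b>0$ on $S_1$, so it charges all of $\Gamma^*$, and hence uses every oriented edge. The exchange identity follows from $m(\alpha\beta)=m(\alpha)m(\beta)/m(e_0(\beta))$. Proposition~\ref{prop:BB} now applies.

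\medskip

\textit{Minimality.} The coupling $\pi$ is the endpoint coupling of $\mu$, so it lies in $\Pi_1$. Any $\tilde\pi \in \Pi_1$ is supported on the pairs $x \leq y$ of $S_0 \times S_1$. On these pairs $\pi>0$ and $\log(\pi/c)(x,y)=\log a(x)+\log b(y)$. As $\pi$ and $\tilde\pi$ have the same marginals, we get $\sum(\tilde\pi-\pi)\log(\pi/c)=0$, and so
\[
J(\tilde\pi)-J(\pi)=\sum\tilde\pi\log(\tilde\pi/\pi).
\]
By Jensen's inequality this is positive unless $\tilde\pi=\pi$. In particular, $m$ determines $\pi$ and hence the curve.

\medskip

\textit{Every weight occurs.} Let $\mu$ minimize $H_w$ among optimal plans, for $w(\gamma):=m(\gamma)/|\gamma|!$. Lemma~\ref{lem:critical}, with $\eta=\mu^*-\mu$, shows that the support of $\mu$ is $\Gamma^*$. By Lemma~\ref{lem:oriented}, Lemma~\ref{lem:critical} then applies to every $\eta \in \mathbb{R}^{\Gamma^*}$ whose images under $e_0$ and $e_1$ vanish. Being orthogonal to all these $\eta$, the function $\log(\mu/w)$ on $\Gamma^*$ is the sum of a function of $e_0$ and a function of $e_1$. This gives~\eqref{eq:product}, with $a=0$ outside $S_0$ and $b=0$ outside $S_1$.
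\end{proof}

\begin{remark}
The functions $F_t(\sigma)$ of Proposition~\ref{prop:BB} play the role of the functions $C_\sigma(t)$ of~\cite{Hillion}, which satisfy the same differential equations. There they are computed from a given geodesic, whereas here they are used to construct one. The factorization of $f_t$ through $P_t$ and $Q_t$ is also due to~\cite{Hillion}; only its derivation is different.

\medskip

The minimization of $H_w$ is a finite-dimensional counterpart of the variational problem which characterizes the limiting random walk of~\cite{Leonard}, and the exchange identity corresponds to the Markov property of that walk. The factor $1/|\gamma|!$ is the volume of the set of ordered jump times along $\gamma$. Once these times are integrated out, neither a reference process nor a passage to the limit is needed.
\end{remark}

\end{document}
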